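\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\Oc}{\mathcal{O}_C}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cHom}{\mathcal{H}om}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Cliff}{\mathrm{Cliff}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\mev}{M_{E,V}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title[Stable kernel bundles and linearly stable scrolls]{Stable kernel bundles and linearly stable models of arbitrary projective bundles over curves}
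\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Linear stability; kernel bundle; coherent system; scroll}
\subjclass{Primary 14H60; Secondary 14H51}

\begin{document}

\begin{abstract}
Castorena and Hitching showed that general projections of a sufficiently positive scroll $\PP E^\vee$ over a curve are linearly stable. In genus $g\ge2$ we prove the stronger statement that their kernel bundles are stable, under nearly optimal bounds on the minimal slope of $E$. The bundle $E$ need be neither general nor semistable. For example, if the curve has Clifford index at least two and $E$ has rank $r$, a general space of $n>r$ sections has stable kernel once $\mu^-(E)\ge 2g+1$ and $\mu^-(E)>g-1+\frac nr+\frac rn$. We also give a bound valid on every curve of genus $g\ge2$, and examples limiting any further improvement.
\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a smooth complex projective curve of genus $g\ge2$, and $E$ a vector bundle over $C$ of rank $r$ and degree $d>0$. A generating subspace $V\subseteq H^0(C,E)$ of dimension $n$ determines a scroll $\PP E^\vee\to\PP V^\vee$ and a \textsl{kernel bundle} $\mev$, given by
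\[
0\to\mev\to\Oc\otimes V\to E\to0 .
\]

\begin{definition}
The pair $(E,V)$ is \textsl{linearly stable} if
\[
\frac{\deg F}{\dim W-\rk F}>\frac{d}{n-r}
\]
whenever $W\subset V$ generates a subsheaf $F\subsetneq E$ of positive degree such that $E/F$ is not a trivial bundle.
\end{definition}

By \cite[Theorem 3.8]{CH}, this is equivalent to linear stability of the scroll in the sense of Mumford \cite{Mum}. Stability of $\mev$ implies linear stability, as one sees from the subbundles $M_{F,W}\subset\mev$. The converse fails \cite[Theorem 5.4]{CH}.

Write $\mu^-(E)$ for the least slope in the Harder--Narasimhan filtration of $E$. Castorena and Hitching \cite[Theorem 4.9]{CH} proved that every projective bundle over $C$ has a linearly stable model in $\PP^{n-1}$ for each $n\ge r+2$. Their argument shows that a general $V$ is linearly stable if
\begin{equation}\label{old}
\mu^-(E)>2g-1+(n-r-1)(r+1).
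\end{equation}
Our aim is to strengthen the conclusion to stability of $\mev$, and to replace (\ref{old}) by a bound close to the best possible. For nonhyperelliptic $C$, put
\[
\mu_C:=\begin{cases}2g+\frac{2}{g-2}&\text{if }\Cliff(C)\ge2\text{ or }g=3,\\ 3g-3&\text{otherwise.}\end{cases}
\]

\begin{theorem*}[Theorem \ref{main}]
Let $E$ be any bundle of rank $r$ over $C$, and let $n>r$. Assume that either
\begin{enumerate}
\item[(1)] $\mu^-(E)>2g-2+2\max\left\{2,\frac{n-r}{r}\right\}$, or
\item[(2)] $C$ is not hyperelliptic and $\mu^-(E)>\max\left\{\mu_C,\ g-1+\frac nr+\frac rn\right\}$.
\end{enumerate}
Then a general $V\in\Gr(n,H^0(C,E))$ generates $E$, and $\mev$ is stable. In particular, the scroll $\PP E^\vee\to\PP^{n-1}$ is linearly stable.
\end{theorem*}

Thus the coefficient $r+1$ of $n$ in (\ref{old}) drops to $\frac2r$ on every curve and to $\frac1r$ on nonhyperelliptic curves. Both values are optimal. A semistable bundle of slope greater than $2g-2$ needs slope at least $g-1+\frac nr$ merely to have $n$ sections. For such a bundle, the second bound in (2) says that $\dim\Gr(n,H^0(C,E))>r^2$, and for $E=L^{\oplus r}$ no kernel bundle is stable if this dimension is less than $r^2-1$. We also show that $\mu_C$ cannot be lowered below $2g$ on any curve, nor below $3g-6$ on a trigonal curve. For $g\ge6$, the constant $2g-2$ in (1) cannot be lowered below $2g-4$.

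Let us compare this with other work on kernel bundles. Butler \cite{But94} proved stability of $\mev$ when $V=H^0(C,E)$ and $E$ is stable of slope greater than $2g$. Mistretta \cite[Theorem 2.7]{Mis} treated general subspaces of codimension $c\le g$ for an arbitrary line bundle of degree greater than $2g+2c$. Butler's conjecture \cite{But97} concerns the case where $C$, $E$ and $V$ are all general. For rank one, see \cite{BBN} and \cite{FL}. Recently Feyzbakhsh, Novik and Ortega \cite{FNO} proved stability for a general pair $(E,V)$ of slope greater than $2g-2$ on a general curve of genus $g\ge8$. Their theorem allows slightly smaller slopes than ours. However, it requires $E$ to be general in moduli, so it does not give models of a prescribed projective bundle. For general $E$ we can also remove the restriction on $n$, on every nonhyperelliptic curve.

\begin{theorem*}[Theorem \ref{general}]
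Suppose that $C$ is not hyperelliptic, and let $E$ be a general stable bundle of rank $r$ and degree $d>r\mu_C$. Then for $r<n\le h^0(C,E)$, a general subspace $V$ of dimension $n$ has stable kernel bundle.
\end{theorem*}

The article is organised as follows. In \S\ref{prelim} we collect bounds on sections of semistable bundles. In \S\ref{deform} we count parameters for maps $\Oc\otimes V\to E$ together with a destabilising subbundle of the kernel. Parameter counts for destabilising data appear in \cite{Mis} and \cite{FNO}. Clifford-type bounds are applied to Harder--Narasimhan factors in \cite{But94} and \cite{FNO}. In order to keep $E$ fixed and arbitrary, we express the whole tangent space as the space of sections of one bundle $\cT$, and bound separately the factors of $\cT$ of large and of small slope. The main theorem is proved in \S\ref{exist}, the examples are given in \S\ref{sharp}, and general bundles are treated in \S\ref{gen}.

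We do not determine the exact additive constants, nor do we treat $g\le1$, where stable bundles of the required rank and degree need not exist. The following also remains open; by Example \ref{special}, its lower bound cannot be reduced.

\begin{question}
Let $C$ be hyperelliptic and $E$ semistable of large slope. Is a general $\mev$ stable when $(g-1)r\le d-2(n-r)\le(2g-2)r$?
\end{question}

\section{Preliminaries}\label{prelim}

Here we fix conventions and prove the form of Clifford's theorem needed later.

\subsection{Slopes}

The \textsl{slopes} of a bundle $G$ are those of its Harder--Narasimhan factors. The largest and smallest are denoted $\mu^+(G)$ and $\mu^-(G)$. Conditions on the slopes of the zero bundle are vacuous. We use the following standard facts freely. Tensor products of semistable bundles are semistable. Every quotient sheaf $G'$ of $G$ satisfies $\deg G'\ge\mu^-(G)\rk G'$. If a map of bundles $G\to G'$ is generically surjective, then $\mu^-(G')\ge\mu^-(G)$. Finally, a generated bundle is the direct sum of a trivial bundle and a bundle with positive slopes \cite[Lemma 2.9]{CH}.

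\subsection{Sections of semistable bundles}

Write $h(G):=h^0(C,G)/\rk G$. The following results are known; see also \cite[\S\S2--3]{LN}.

\begin{theorem}\label{known}
Let $G$ be semistable of slope $y$. Then $h(G)=0$ if $y<0$, and $h(G)=y-g+1$ if $y>2g-2$. Moreover:
\begin{enumerate}
\item[(a)] \cite{BGN} If $0\le y\le2g-2$, then $h(G)\le1+\frac y2$.
\item[(b)] \cite{BGN,Mer99} If $0<y<2$, then $h(G)\le1+\frac{y-1}{g}$. In particular, $h(G)\le1+\frac y{2g}$.
\item[(c)] \cite{Re} If $C$ is not hyperelliptic and $1\le y\le2g-3$, then $h(G)\le\frac{y+1}2$.
\item[(d)] \cite[Theorem 1]{Mer02} If $\Cliff(C)\ge2$, so that $g\ge5$, and $1\le y\le g-1$, then $h(G)\le\max\left\{\frac y2,\,1+\frac{y-1}{g-2}\right\}$.
\end{enumerate}
\end{theorem}

The next lemma is a familiar dual span argument; compare \cite{But94}.

\begin{lemma}\label{span}
Let $0\to S\to\Oc\otimes V\to F\to0$ be an exact sequence of bundles with $\deg F>0$ and $\mu^-(S)\ge-1/u$, where $u>0$. Let $z$ be the least positive slope of $F$. Then there is a semistable bundle $G$ of slope $z$ with $h(G)\ge1+uz$.
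\end{lemma}

\begin{proof}
Write $F=\Oc^{\oplus t}\oplus F_1$ with $\mu^-(F_1)=z$, and let $G$ be the last Harder--Narasimhan quotient of $F_1$. The kernel of $\Oc\otimes V\to G$ is an extension by $S$ of a bundle with nonnegative slopes, so its slopes are at least $-1/u$. It surjects onto $M_{G,W}$, where $W$ is the image of $V$ in $H^0(C,G)$. Hence $u\deg G\le\dim W-\rk G$.
\end{proof}

For nonhyperelliptic $C$, set $\kappa_C:=1-(g-1)/\mu_C$. This equals $\frac g{2g-2}$ if $\Cliff(C)\ge2$ or $g=3$, and $\frac23$ otherwise. Thus $\kappa_C\ge\frac12+\frac1{2g-2}$ always, and $\kappa_C\ge\frac23$ unless $\Cliff(C)\ge2$.

\begin{lemma}\label{cliff}
Suppose that $C$ is not hyperelliptic. If $B$ is semistable of slope $y\in[2,2g-2]$, then $h(B)\le\kappa_Cy$.
\end{lemma}

\begin{proof}
Suppose first that $y\ge3$. If $y\ge2g-3$, then $h(K_C\otimes B^\vee)\le1$ by Theorem \ref{known} (a) and (b), so $h(B)\le y-g+2\le\frac{gy}{2g-2}$. If $y\le2g-3$, then $h(B)\le\frac{y+1}2$. This is at most $\frac{2y}3$, and at most $\frac{gy}{2g-2}$ when $y\ge g-1$. There remains the case $\Cliff(C)\ge2$ and $3\le y\le g-1$. It follows from Theorem \ref{known} (d), since $1+\frac{y-1}{g-2}\le\frac{gy}{2g-2}$ for $y\ge3$ and $g\ge4$.

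Now let $2\le y<3$. We may assume that $h(B)>1$. Let $B_0\subseteq B$ be the subsheaf generated by $H^0(C,B)$, and dualise its evaluation sequence:
\[
0\to B_0^\vee\to\Oc\otimes H^0(C,B)^\vee\to F\to0 .
\]
Here $F\ne0$ and $h^0(C,F^\vee)=0$, so $z:=\mu^-(F)>0$. Also $\mu^-(B_0^\vee)\ge-y$, and $\deg F=\deg B_0\le\deg B$. Therefore $h^0(C,B)=\rk B_0+\rk F\le\rk B+(\deg B)/z$. By Lemma \ref{span} there is a semistable $G$ of slope $z$ with $h(G)\ge1+z/y$, whence
\[
\frac{h(B)}y\le\frac1y+\frac1z\le\frac{h(G)}z .
\]
If $z\ge2g-2$, the middle term is at most $\kappa_C$. If $3\le z\le2g-2$, the last term is at most $\kappa_C$ by the first paragraph. Finally, $z<3$ is impossible, as it would give $h(G)\le\max\{1,\frac{z+1}2\}<1+\frac z3$.
\end{proof}

\section{Deformations of destabilising subbundles}\label{deform}

In this section we obtain a numerical criterion for stability of a general kernel bundle. Fix a bundle $E$ of rank $r$ and degree $d$, a vector space $V$ of dimension $n>r$, and a real number $\mu$ with
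\[
2g<\mu<\mu^-(E).
\]
Then $E$ is generated and $h^1(C,E)=0$. We set
\[
u:=\frac{n-r}d,\qquad\kappa:=1-\frac{g-1}\mu,\qquad\varepsilon:=(\kappa-u)\mu-1=\mu-g-u\mu .
\]
Note that $\frac12<\kappa<1$.

\subsection{A bound on sections}

\begin{definition}
An \textsl{excess function of width $\theta>0$} is a nonincreasing function $e\colon\mathbb R\to[0,\infty)$ such that $e(y)=1-\kappa y$ for $y\le0$, $e(y)=0$ for $y\ge\theta$, and
\[
h(G)\le\kappa y+e(y)
\]
for all semistable $G$ of slope $y\in[0,2g-2]$. For a bundle $G$ with Harder--Narasimhan factors $G_i$, we put $e(G):=\sum_i\rk(G_i)\,e(\mu(G_i))$.
\end{definition}

Fix such a function. Since $y-g+1=\kappa y+(1-\kappa)(y-\mu)$, a semistable bundle $G$ of any slope $y$ satisfies
\begin{equation}\label{allslopes}
h(G)\le\kappa y+e(y)+(1-\kappa)\max\{y-\mu,0\}.
\end{equation}

\begin{lemma}\label{sections}
Let $0\to A\to T\to B\to0$ be an exact sequence of nonzero bundles with $\mu^+(A)\le0$ and $\mu^-(B)>\mu$. If $e(T)=0$ or $e(T)<-\kappa\deg A$, then $h^0(C,T)<\chi(B)$.
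\end{lemma}

\begin{proof}
Consider the additive function $\delta(G):=\deg G-\mu\rk G$. Let $T^+\subseteq T$ be the term of the Harder--Narasimhan filtration comprising the slopes greater than $\mu$. The kernel of $T^+\to B$ has $\delta<0$ unless it vanishes, and the cokernel has $\delta>0$ unless it vanishes. Thus $\delta(T^+)\le\delta(B)$, with equality only if $T^+\to B$ is an isomorphism. Summing (\ref{allslopes}) over the factors of $T$ gives
\[
h^0(C,T)\le\kappa\deg T+e(T)+(1-\kappa)\delta(T^+)\le\chi(B)+\kappa\deg A+e(T).
\]
This settles the case $e(T)<-\kappa\deg A$. If $e(T)=0$, it gives $h^0(C,T)\le\chi(B)$, and equality forces the sequence to split. But then $A$ is a quotient of $T$, so $\mu^-(T)\le0$ and $e(T)>0$, a contradiction.
\end{proof}

\subsection{The tangent space}\label{setup}

Let $H:=\Hom(\Oc\otimes V,E)$. Suppose that $\varphi\in H$ is surjective and that its kernel $M$, of slope $-1/u$, is not stable. We choose a nonzero proper subbundle $S\subset M$, with quotient $N$, such that
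\begin{equation}\label{destab}
\mu^-(S)\ge-1/u\ge\mu^+(N).
\end{equation}
If $M$ is semistable, any proper subbundle of slope $-1/u$ will do. Otherwise we take a suitable term of the Harder--Narasimhan filtration. Setting $F:=(\Oc\otimes V)/S$, we have an exact sequence
\[
0\to N\to F\xrightarrow{\ \psi\ }E\to0 .
\]
Let $F'\subseteq F$ be the term of the Harder--Narasimhan filtration comprising the slopes $\ge\theta$, and let $p\colon F\to F'':=F/F'$ be the projection. As $F$ is generated, the slopes of $F''$ lie in $[0,\theta)$. Let $P$ be the kernel of $\Oc\otimes V\to F''$, so that $P/S=F'$. Lastly, let $\pi\colon E\to Q$ be the quotient by the saturation of $\psi(F')$, and define $\bar\psi\colon F''\to Q$ by $\bar\psi p=\pi\psi$.

We deform $P$ together with $S$ and $\varphi$. Let $Z$ be the quasiprojective scheme parametrising flags of subbundles $S\subseteq P\subseteq\Oc\otimes V$ of the given ranks and degrees, together with an element of $H$ vanishing on $S$. By the usual description of first order deformations of subbundles, the Zariski tangent space of $Z$ at $(S,P,\varphi)$ is $H^0(C,\cT)$, where
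\[
\cT\subseteq\cHom(S,F)\oplus\cHom(P,F'')\oplus\cHom(\Oc\otimes V,E)
\]
is the bundle of triples $(\sigma,\tau,\varphi')$ satisfying
\[
\tau|_S=p\sigma\quad\text{and}\quad\varphi'|_S+\psi\sigma=0 .
\]

\begin{lemma}\label{tangent}
\begin{enumerate}
\item[(a)] There are exact sequences
\begin{gather*}
0\to\cA\to\cT\to\cHom(\Oc\otimes V,E)\to0,\\
0\to\cHom(F',F'')\to\cA\to\cHom(S,N)\to0 .
\end{gather*}
In particular, $\cA\ne0$ and $\mu^+(\cA)\le0$.
\item[(b)] If $\mu^+(F'')\le\mu-\theta$, then $e(\cT)=e(\cHom(P,F''))+e(\cHom(F',Q))$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Given $\varphi'$, we can locally lift $-\varphi'|_S$ to a map $\sigma\colon S\to F$, and extend $p\sigma$ to a map $\tau$ on $P$. Hence projection to $\varphi'$ is surjective. Its kernel $\cA$ consists of the pairs $(\sigma,\tau)$ where $\sigma$ takes values in $N$ and $\tau$ extends $p\sigma$. This gives the second sequence. The bound on slopes follows from (\ref{destab}) and the choice of $F'$.

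(b) For $(\sigma,\tau,\varphi')\in\cT$, the map $\pi\varphi'|_P+\bar\psi\tau$ vanishes on $S$. We thus obtain
\[
\rho\colon\cT\to\cHom(P,F'')\oplus\cHom(F',Q),\qquad(\sigma,\tau,\varphi')\mapsto(\tau,\ \pi\varphi'|_P+\bar\psi\tau).
\]
This is surjective. Indeed, given $(\tau,\eta)$, choose locally a lift $\sigma$ of $\tau|_S$. Define $\varphi'$ to be $-\psi\sigma$ on $S$ and a lift of $\eta-\bar\psi\tau$ on a local complement of $S$ in $P$, and extend it to $\Oc\otimes V$.

The kernel $\cB$ of $\rho$ consists of the triples $(\sigma,0,\varphi')\in\cT$ with $\varphi'(P)\subseteq\ker\pi$; for these, $\sigma$ takes values in $F'$. Regarding maps from $F''$ as maps from $\Oc\otimes V$ which vanish on $P$, consider
\[
\cHom(\Oc\otimes V,F')\oplus\cHom(F'',E)\to\cB,\qquad(\gamma,\xi)\mapsto(-\gamma|_S,\ 0,\ \psi\gamma+\xi).
\]
At a general point of $C$ we have $\ker\pi=\psi(F')$. There, given $(\sigma,0,\varphi')\in\cB$, we can extend $-\sigma$ to a map $\gamma$ with $\psi\gamma=\varphi'$ on $P$, and take $\xi=\varphi'-\psi\gamma$. So the displayed map is generically surjective. The slopes of its source are at least $\theta$, and hence so are those of $\cB$. It follows that $\cT$ and $\cT/\cB$ have the same Harder--Narasimhan factors of slope less than $\theta$. Only these contribute to $e$.
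\end{proof}

The additive function $\ell(G):=\rk G+u\deg G$ vanishes on $M$. We write
\[
\beta:=\ell(S)=-\ell(N)\ge0,\qquad q:=\rk Q,\qquad d':=d-\deg F'.
\]

\begin{lemma}\label{numerics}
We have $\deg\cHom(S,N)=-d\beta$. Furthermore,
\[
(1+u\mu)q\le\beta+\ell(F''),\qquad\mu q\le d',\qquad\rk N\le ud',\qquad\rk F''\le\rk N+q .
\]
\end{lemma}

\begin{proof}
Firstly, $\deg\cHom(S,N)=\rk S\deg M-\rk M\deg S=-d\,\ell(S)$. Next, let $N'$ and $Q'$ be the kernel and cokernel of $F'\to E$. There is an exact sequence
\[
0\to N'\to N\to F''\to Q'\to0,
\]
which gives the last inequality. We have $\rk Q'=q$ and $\deg Q'\ge\mu q$, while $\ell(N')\le0$ by (\ref{destab}). Hence
\[
(1+u\mu)q\le\ell(Q')=\ell(F'')+\beta+\ell(N')\le\ell(F'')+\beta .
\]
Finally, $d'=\deg Q'-\deg N'\ge\mu q$, and $d'=\deg F''-\deg N\ge(\rk N)/u$.
\end{proof}

\subsection{A criterion for stability}

Define
\[
c(z):=\frac{e(\mu-z)}{1+u\mu},\qquad\Phi(z,w):=\kappa(z-w)-(1+uz)e(w)-(1+uw)c(z).
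\]

\begin{proposition}\label{criterion}
Suppose that $\varepsilon>0$, and that for every $(\varphi,S)$ as in \S\ref{setup} the following hold.
\begin{enumerate}
\item[(i)] $\mu^+(F'')\le\mu-\theta$.
\item[(ii)] $e(v+w)\le(1-uv)e(w)$ for all slopes $v$ of $P^\vee$ and $w$ of $F''$.
\item[(iii)] $\Phi(z,w)>0$ whenever $z$ is a slope of $F'$, and $w$ is zero or a slope of $F''$.
\end{enumerate}
Then $n<h^0(C,E)$, and a general $n$-dimensional subspace of $H^0(C,E)$ generates $E$ and has stable kernel bundle.
\end{proposition}

\begin{proof}
Since $\varepsilon>0$ and $d>r\mu$, we have $n-r<d(1-g/\mu)<d-gr$; that is, $n<h^0(C,E)$. Thus a general $\varphi\in H$ embeds $V$ in $H^0(C,E)$. It is also a surjective bundle map, because $E$ is generated, $n>r$ and $C$ is a curve.

Let $(\varphi,S)$ be as in \S\ref{setup}. We claim that $h^0(C,\cT)<\dim H$. Let the Harder--Narasimhan factors of $F'$ have ranks $f_i$ and slopes $z_i$, and let those of $F''$ have ranks $k_j$ and slopes $w_j$. By Lemmas \ref{tangent} (a) and \ref{numerics},
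\[
-\deg\cA=\beta\Big(d'+\sum_if_iz_i\Big)+\sum_{i,j}f_ik_j(z_i-w_j).
\]
By (ii),
\begin{equation}\label{first}
e(\cHom(P,F''))\le\ell(P)\,e(F'')=\Big(\beta+\sum_if_i(1+uz_i)\Big)e(F'').
\end{equation}
The slopes of $Q$ exceed $\mu$ and $e$ is nonincreasing, so Lemma \ref{numerics} gives
\begin{equation}\label{second}
e(\cHom(F',Q))\le q\sum_if_i\,e(\mu-z_i)\le\Big(\beta+\sum_jk_j(1+uw_j)\Big)\sum_if_i\,c(z_i).
\end{equation}
Combining these with (i) and Lemma \ref{tangent} (b), we obtain
\begin{multline}\label{total}
-\kappa\deg\cA-e(\cT)\ge\beta\big(\kappa d'-e(F'')\big)\\
+\beta\sum_if_i\big(\kappa z_i-c(z_i)\big)+\sum_{i,j}f_ik_j\Phi(z_i,w_j).
\end{multline}
Now $d'>0$ and $e(F'')\le\rk F''\le(u+1/\mu)d'<\kappa d'$, by Lemma \ref{numerics} and since $\varepsilon>0$. Also $\kappa z_i-c(z_i)>\Phi(z_i,0)>0$. Therefore the right side of (\ref{total}) is positive, unless $\beta=0$ and one of $F'$ and $F''$ is zero. In that case (\ref{first}) and (\ref{second}) show that $e(\cT)=0$. In either event, Lemma \ref{sections} yields $h^0(C,\cT)<n\chi(E)=\dim H$, as claimed.

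The points of $Z$ whose tangent spaces have dimension less than $\dim H$ form an open subscheme of dimension less than $\dim H$. There are countably many choices of ranks and degrees for $S$ and $P$. By the claim, the surjections with nonstable kernel therefore lie in a countable union of proper closed subsets of $H$. So some surjection has stable kernel, and the result follows by openness of stability.
\end{proof}

\section{Existence of stable kernel bundles}\label{exist}

We keep the notation of \S\ref{deform}, and construct excess functions satisfying the hypotheses of Proposition \ref{criterion}. The key numerical condition is
\begin{equation}\label{K}
(1+u\mu)(\mu-g-u\mu)>1,
\end{equation}
which implies $\varepsilon>0$. Set $\Lambda(z):=(1+u\mu)\big((\kappa-u)z-1\big)$, so that
\[
(1+u\mu)\,\Phi(z,0)=\Lambda(z)-e(\mu-z).
\]
Condition (\ref{K}) says that $\Lambda(\mu)>1$. The affine function $\Lambda$ has derivative $\kappa+u\varepsilon$, while $e(\mu-z)=1+\kappa(z-\mu)$ for $z\ge\mu$. Thus for any excess function, (\ref{K}) implies that
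\begin{equation}\label{large}
\Phi(z,0)>0\quad\text{for all }z\ge\mu .
\end{equation}

\begin{proposition}\label{small}
If $u>\frac12$ and (\ref{K}) holds, then the hypotheses of Proposition \ref{criterion} are satisfied for a suitable excess function.
\end{proposition}

\begin{proof}
Put $\theta:=\frac g{1-u}=\frac{g\mu}{g+\varepsilon}$, so that $2g<\theta<\mu$, and define
\[
e(y):=\max\left\{1-\tfrac1g-\left(\kappa-\tfrac1g\right)y,\ 2-2\kappa\right\}\quad\text{for }0<y<\theta .
\]
This determines an excess function of width $\theta$, by Theorem \ref{known} (b) for $0<y<2$ and Theorem \ref{known} (a) otherwise.

Suppose that $F$ has a positive slope, and let $z_0$ be the least one. Lemma \ref{span} provides a semistable $G$ of slope $z_0$ with $h(G)\ge1+uz_0>1+z_0/2$. Thus $z_0>2g-2$ and $z_0-g+1\ge1+uz_0$; that is, $z_0\ge\theta$. Consequently $F''$ is trivial, and so is $P$. This proves (i) and (ii).

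For (iii), in view of (\ref{large}), we must show that $\Lambda(z)>e(\mu-z)$ for $\theta\le z<\mu$. By (\ref{K}),
\[
\Lambda(\theta)=\frac{(g-1)\,\varepsilon\,(1+u\mu)}{g+\varepsilon}>\frac{g-1}{g+\varepsilon}.
\]
Since $g+\varepsilon=(1-u)\mu<\mu/2$, we get $\Lambda(z)\ge\Lambda(\theta)>2(g-1)/\mu=2-2\kappa$. It remains to show that
\[
\Lambda(z)>1-\tfrac1g-\left(\kappa-\tfrac1g\right)(\mu-z)\quad\text{for }\theta\le z\le\mu .
\]
Both sides are affine, and the inequality holds at $z=\mu$. We have $\mu-\theta=\frac{\varepsilon\mu}{g+\varepsilon}$ and $(\kappa-\frac1g)\mu=(1-\frac1g)(\mu-g)\ge1-\frac1g$. So at $z=\theta$ the right side is at most $(1-\frac1g)(1-\frac\varepsilon{g+\varepsilon})=\frac{g-1}{g+\varepsilon}$, as required.
\end{proof}

\begin{proposition}\label{big}
The hypotheses of Proposition \ref{criterion} are satisfied for a suitable excess function in each of the following cases.
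\begin{enumerate}
\item[(A)] $\mu>2g+2$ and $(1-2u)\mu>2g-2$.
\item[(B)] $C$ is not hyperelliptic, $\mu>\mu_C$ and $u\le\frac12$.
\end{enumerate}
\end{proposition}

\begin{proof}
\underline{Step 1.} We check (\ref{K}) and choose $e$. In case (A) we have $\kappa-u>\frac12$, so $\varepsilon>\frac\mu2-1>1$ and (\ref{K}) holds. In case (B) we have $\kappa>\kappa_C\ge\frac12+\frac1{2g-2}$. The concave function $(1+x)(\mu-g-x)$ exceeds $1$ at $x=0$, and exceeds $\frac{g+1}{g-2}$ at $x=\mu/2$. So (\ref{K}) holds here too.

Put $\theta:=(\kappa-\frac12)^{-1}$ in case (A) and $\theta:=2$ in case (B). In both cases
\begin{equation}\label{theta}
\theta\ge2,\qquad u\theta\le1,\qquad2\theta\le\mu .
\end{equation}
Define $e(y):=1-y/\theta$ for $0\le y\le\theta$. This determines an excess function of width $\theta$, by Theorem \ref{known} (a) in case (A), and by Theorem \ref{known} (b) and Lemma \ref{cliff} in case (B).

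\smallskip\noindent\underline{Step 2.} Condition (i) follows from $\mu^+(F'')<\theta\le\mu-\theta$. For (ii), note that $P^\vee$ is generated and $P$ is an extension of $F'$ by $S$. Hence $0\le v\le1/u$. If $v+w\ge\theta$, then (ii) is clear. Otherwise, by (\ref{theta}),
\[
e(v+w)=e(w)-v/\theta\le(1-uv)e(w).
\]

\smallskip\noindent\underline{Step 3.} We show that
\begin{equation}\label{positive}
(\kappa-u)z>1\quad\text{if $z=\mu-\theta$ or $z$ is a slope of $F'$.}
\end{equation}
All these values of $z$ are at least $2$, so we are done if $\kappa-u>\frac12$. We may therefore assume that we are in case (B) and that $u>\frac1{2g-2}$. As $\kappa-u>\frac1{2g-2}$, the inequality holds for $z\ge2g-2$, and in particular for $z=\mu-2$. It now suffices to prove it for the least positive slope $z_0$ of $F$, supposing that this exists and is less than $2g-2$. By Lemma \ref{span}, there is a semistable $G$ of slope $z_0$ with $h(G)\ge1+uz_0$. Since $u>\frac1{2g}$, Theorem \ref{known} (b) excludes $z_0<2$. Then Lemma \ref{cliff} gives $1+uz_0\le\kappa_Cz_0<\kappa z_0$.

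\smallskip\noindent\underline{Step 4.} We prove (iii). Let $z$ be a slope of $F'$. As $\Phi(z,w)$ is affine in $w\in[0,\theta]$, it is enough to show that $\Phi(z,0)>0$ and $\Phi(z,\theta)\ge0$.

If $z\le\mu-\theta$, then $c(z)=0$, and $\Phi(z,0)>0$ by (\ref{positive}). If $z\ge\mu$, we use (\ref{large}). On $[\mu-\theta,\mu]$ the function $\Phi(\,\cdot\,,0)$ is affine, and it is positive at the endpoints by (\ref{positive}) and (\ref{large}).

Finally, $\kappa\theta\ge1$ implies that $e(y)\le\kappa\max\{\theta-y,0\}$ for all $y$. Using $z\ge\theta$ and $2\theta\le\mu$, we get
\[
(1+u\theta)c(z)\le e(\mu-z)\le\kappa(z-\theta),
\]
which says that $\Phi(z,\theta)\ge0$.
\end{proof}

We can now state the precise form of our result.

\begin{theorem}\label{precise}
Let $E$ be a bundle of rank $r$ and degree $d$ with $\mu:=\mu^-(E)>2g$. Let $n>r$ and $u:=(n-r)/d$. Assume one of the following.
\begin{enumerate}
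\item[(a)] $u>\frac12$ and $(1+u\mu)(\mu-g-u\mu)>1$.
\item[(b)] $u\le\frac12$, the curve $C$ is not hyperelliptic, and $\mu>\mu_C$.
\item[(c)] $\mu>2g+2$ and $(1-2u)\mu>2g-2$.
\end{enumerate}
Then $n<h^0(C,E)$, and a general $V\in\Gr(n,H^0(C,E))$ generates $E$ and has stable kernel bundle.
\end{theorem}

\begin{proof}
Each hypothesis persists when $\mu$ is decreased slightly with $u$ fixed. We may thus assume that $2g<\mu<\mu^-(E)$, and apply Propositions \ref{criterion}, \ref{small} and \ref{big}.
\end{proof}

\begin{theorem}\label{main}
Let $E$ be any bundle of rank $r$, and let $n>r$. Assume that either
\begin{enumerate}
\item[(1)] $\mu^-(E)>2g-2+2\max\left\{2,\frac{n-r}{r}\right\}$, or
\item[(2)] $C$ is not hyperelliptic and $\mu^-(E)>\max\left\{\mu_C,\ g-1+\frac nr+\frac rn\right\}$.
\end{enumerate}
Then a general $V\in\Gr(n,H^0(C,E))$ generates $E$, the bundle $\mev$ is stable, and $\PP E^\vee\to\PP V^\vee$ is linearly stable.
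\end{theorem}

\begin{proof}
Put $\mu:=\mu^-(E)$ and $x:=(n-r)/r$. Since $d\ge r\mu$, we have $0<u\mu\le x$. Thus (1) implies condition (c) of Theorem \ref{precise}. Assume (2). If $u\le\frac12$, then (b) holds. If $u>\frac12$, observe that the concave function $(1+t)(\mu-g-t)$ exceeds $1$ at $t=0$ and, by hypothesis, at $t=x$. It therefore does so at $t=u\mu$, and (a) holds.
\end{proof}

Since $\mu^-(E\otimes L)=\mu^-(E)+\deg L$ for a line bundle $L$, the theorem applies to every projective bundle over $C$ after an explicit twist.

\section{Sharpness of the bounds}\label{sharp}

In the following examples, no generating subspace of the given dimension has stable kernel bundle. The bundle $E$ is always semistable. The inequality $\mu(E)>g-1+\frac nr+\frac rn$ is then equivalent to
\begin{equation}\label{grass}
n\,(h^0(C,E)-n)>r^2 .
\end{equation}

\subsection{Examples on every curve}

\begin{example}
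Let $E=L^{\oplus r}$, where $\deg L>2g$, and suppose that $n(h^0(C,E)-n)<r^2-1$. The group $\mathrm{PGL}_r$ acts on $\Gr(n,H^0(C,E))$ with stabilisers of positive dimension. So each generating $V$ is preserved by a nonscalar automorphism $\alpha$ of $E$. If $\mev$ were stable, $\alpha$ would act on it as a scalar $t$. Then $\alpha-t$ on $\Oc\otimes V$ would factor through a map $E\to\Oc\otimes V$, which must vanish. This gives $\alpha=t$, a contradiction. Thus $r^2$ in (\ref{grass}) is optimal to within two.
\end{example}

\begin{example}
Let $r=2g+1$ and $E=K_C(p_1+p_2)^{\oplus r}$, which has slope $2g$. Let $V$ be a generating subspace of codimension two. Then $n=2g^2+3g-1$, and (\ref{grass}) holds. We have $\dim\Hom(K_C,E)\ge2g+1$, and requiring a map to carry $H^0(C,K_C)$ into $V$ imposes at most $2g$ linear conditions. Hence $(E,V)$ contains the system $(K_C,H^0(C,K_C))$. As
\[
\frac{2g-2}{g-1}<\frac{2gr}{gr-2}=\frac d{n-r},
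\]
the pair $(E,V)$ is not even linearly stable. So $\mu_C$ cannot be replaced by any number less than $2g$. When $\Cliff(C)\ge2$, it is therefore within $\frac2{g-2}$ of the optimal value.
\end{example}

\subsection{Hyperelliptic and trigonal curves}

\begin{example}\label{special}
Let $E$ be semistable of slope $\mu>2g$, and put $x:=(n-r)/r$. Let $A$ be a line bundle of degree $a$ with $h^0(C,A)\ge j\ge2$. The space $H^0(C,A\otimes\mev)$ is the kernel of $H^0(C,A)\otimes V\to H^0(C,A\otimes E)$, so it is nonzero if $jn>d+r(a-g+1)$. Thus $A^{-1}$ destabilises every $\mev$ when
\[
ax<\mu<jx+j-a+g-1 .
\]
Semistable bundles exist in every rank and degree, so we may choose rational values of $\mu$ and $x$ freely.

If $A$ is a trigonal pencil, the range is $3x<\mu<2x+g-2$. This has a solution $x$ whenever $\mu<3g-6$, and (\ref{grass}) then holds. So on a trigonal curve, $\mu_C$ cannot be lowered below $3g-6$.

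If $A$ is a hyperelliptic pencil, the range is $2x<\mu<2x+g-1$, with $x$ arbitrarily large. Hence hyperelliptic curves must be excluded from Theorem \ref{main} (2), and the coefficient $2$ of $x$ in (1) is optimal. For the square of this pencil, the range is $4x<\mu<3x+g-2$. Letting $x$ increase to $g-2$, we find examples with $\mu-2x$ arbitrarily close to $2g-4$. For $g\ge6$, the constant $2g-2$ in (1) is thus within two of the best possible.
\end{example}

\section{General bundles}\label{gen}

We conclude by showing that (\ref{grass}) is unnecessary when $E$ is allowed to vary. For a general curve of genus $g\ge8$, the next result is contained in \cite{FNO}.

\begin{theorem}\label{general}
Suppose that $C$ is not hyperelliptic, and let $E$ be a general stable bundle of rank $r$ and degree $d>r\mu_C$. Then for $r<n\le h^0(C,E)$, a general $V\in\Gr(n,H^0(C,E))$ has stable kernel bundle.
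\end{theorem}

\begin{proof}
Put $\mu:=d/r$ and $u:=(n-r)/d$. By Theorem \ref{precise} (b), we may assume that $u>\frac12$. The condition $n\le h^0(C,E)$ reads $u\le1-g/\mu$. Set $\lambda:=1/u$ and $y:=(\lambda-1)/g$, so that $1<\lambda<2$ and $\lambda/\mu\le y<1/g$.

The quotients $\Oc\otimes V\to E$ with $E$ stable and $V\to H^0(C,E)$ injective form a smooth irreducible open subset $U$ of a Quot scheme, dominating the moduli space of stable bundles. Its dimension is $\chi(\cHom(M,E))$, where $M$ is the kernel. Suppose that $M$ is not stable, and use the notation of \S\ref{setup} with $\theta=g/(1-u)$. The tangent space to the scheme of flags $S\subset M\subset\Oc\otimes V$ has dimension at most
\[
h^0(C,\cHom(S,F))+h^0(C,\cHom(N,E)).
\]
As in Proposition \ref{criterion}, it suffices to show that this is less than $\dim U$. Write $s:=\rk S$ and $\nu:=\rk N$. Since $h^1(C,\cHom(N,E))=0$, the required inequality is
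\begin{equation}\label{goal}
h^1(C,\cHom(S,F))<-\chi(\cHom(S,N))=(g-1)s\nu+d\beta .
\end{equation}

As in Proposition \ref{small}, we have $F=F'\oplus\Oc^{\oplus t}$ with $\mu^-(F')>2g$. So the left side of (\ref{goal}) is $t\,h^1(C,S^\vee)$. Moreover, $d'=-\deg N=\lambda(\nu+\beta)$. The proof of Lemma \ref{numerics} only uses $\mu\le\mu^-(E)$, and it gives
\[
t\le\nu+d'/\mu\le(1+y)\nu+y\beta .
\]
The bundle $S^\vee$ is generated, of degree $a:=\lambda(s-\beta)$. Its slopes lie in $(0,2)$, by (\ref{destab}) and since $h^0(C,S)=0$. Theorem \ref{known} (b) gives $s\le h^0(C,S^\vee)\le s+(a-s)/g$. Hence $a\ge s$, and by Riemann--Roch
\[
h^1(C,S^\vee)\le(g-1)\left(s-\frac{a-s}g\right)=(g-1)\left((1-y)s+\frac{\lambda\beta}g\right).
\]
In particular, $h^1(C,S^\vee)\le(g-1)s$. Using $0<y<1/g$, we conclude that
\begin{align*}
t\,h^1(C,S^\vee)&\le(g-1)(1+y)\nu\left((1-y)s+\frac{\lambda\beta}g\right)+(g-1)y\beta s\\
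&<(g-1)s\nu+\lambda\beta(\nu+s).
\end{align*}
Since $d=\lambda(\nu+s)$, this is (\ref{goal}).
\end{proof}

\end{document}
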